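\documentclass[a4paper]{amsart}
\usepackage[plain]{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[cmtip,all]{xy}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\LA}{L^{\A^1}}
\DeclareMathOperator{\SH}{\mathcal{SH}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stable $\A^1$-connectivity without a presentation lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

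\begin{document}

\begin{abstract}
We give a short proof of the theorem of Schmidt and Strunk that, over a Dedekind scheme, a spectrum loses at most one degree of connectivity under $\A^1$-localization. Their geometric presentation lemma is replaced by one explicit $\A^1$-homotopy, which comes from Hensel's lemma for a polynomial in one variable. The argument allows finite residue fields and gives the known bound over every noetherian base of finite dimension.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}
Over a field, $\A^1$-localization preserves the connectivity of Nisnevich sheaves of spectra, by a theorem of Morel \cite[Thm.~6.1.8]{Morel05}. Ayoub \cite{Ayoub06} showed that this fails over some bases of higher dimension. Schmidt and Strunk \cite{SS18} therefore introduced the \emph{shifted stable $\A^1$-connectivity property} of a base $S$ of dimension $d$:
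\begin{quote}
\it If the homotopy sheaves of a spectrum $E$ over $S$ vanish below degree $i$, then those of its $\A^1$-localization $\LA E$ vanish below degree $i-d$.
\end{quote}
Their main theorem \cite[Thm.~4.16]{SS18} establishes this property for Dedekind schemes with infinite residue fields. It was extended to noetherian domains with infinite residue fields in \cite{DHKY21}, and to arbitrary residue fields by Druzhinin \cite{Dru}. Bouis and Kundu \cite{BKb} simplified the homotopical part of the argument and proved an unstable version, which also covers non-noetherian bases.

All these proofs follow Morel in having two steps. First, a homotopy class of low degree on a smooth scheme $X$ is shown to vanish outside a closed subset $Z$ which is nowhere dense in a given fibre. Second, such a class is shown to vanish locally along that fibre. The second step rests on a form of Gabber's presentation lemma \cite[Thm.~3.1.1]{CTHK97}. One finds, locally, an \'etale map $X\to\A^1_V$ that embeds $Z$ as a closed subscheme finite over $V$, and then one moves to the section at infinity of $\PP^1_V$.

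\subsection*{Aim and results}
The aim of this note is to prove the connectivity theorem without presenting the pair $(X,Z)$ in this way (see Theorem~\ref{thm:main} and Corollary~\ref{cor:dedekind}).

\begin{introtheorem}\label{intro:main}
Every noetherian scheme of finite dimension has the shifted stable $\A^1$-connectivity property. In particular, over any Dedekind scheme, $\LA$ takes $i$-connected spectra to $(i-1)$-connected spectra.
\end{introtheorem}

As recalled above, the statement is known. The contribution is the proof of the second step, for which the following geometric input suffices (see Theorem~\ref{thm:homotopy}).

\begin{introtheorem}\label{intro:homotopy}
Let $A$ be a noetherian ring, let $X$ be affine and \'etale over $\A^n_A$, and let $x\in X$ lie over $s\in\Spec A$. Let $f$ be a function on $\A^n_A$ which is non-zero on $\A^n_{k(s)}$. Then there are a Nisnevich neighbourhood $U\to X$ of $x$, a closed subscheme $T\subseteq\A^1_U$ containing the section $0$ and missing the section $1$, and a morphism $C\to X$ from an \'etale neighbourhood $C$ of $T$ which restricts to $U\to X$ on the section $0$ and sends $C\setminus T$ into $X_f$.
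\end{introtheorem}

These data form an $\A^1$-homotopy from $U\to X/X_f$ to the base point. To find them, we draw a polynomial path $\gamma(t)$ in $\A^n$, starting at the tautological point, along which $f$ is not identically zero. Hensel's lemma separates the zeros of $t\,f(\gamma(t))$ that specialize to $t=0$ from the others. The former constitute $T$, and the latter are discarded.

Let us compare this with the shortest earlier proofs that we know of, those of \cite{Dru} and \cite{BKb}. Druzhinin \cite[\S2]{Dru} constructs a smooth projection that is quasi-finite on $Z$, one coordinate at a time, and obtains finiteness from Zariski's main theorem. He then finds an \'etale coordinate preserving the residue field at $x$, by a case distinction on the ground field, and finally passes to $\PP^1$. Bouis and Kundu \cite[Prop.~3.6]{BKb} quote a presentation lemma from \cite{BKa} and also pass to $\PP^1$. None of these steps occurs here:
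\begin{itemize}
\item No projection is constructed. The only general position argument is that a non-zero polynomial has a non-zero value.
\item The residue field of $x$ needs no attention, because our curve lives over $U$ and comes with a section.
\item Nothing is compactified, because $T$ automatically misses the section $1$ of $\A^1_U$.
\end{itemize}

For the first step we use known arguments, which are credited in Remark~\ref{rem:credit}. We give them in full in Section~\ref{sec:objectwise}, in a form that needs neither Postnikov towers nor base change functors. Morel's theorem over a field is not used, and neither is any result of \cite{SS18}. We do not reprove the presentation lemma of \cite{SS18}.

\section{Preliminaries}\label{sec:prelim}

\noindent
Throughout, $S$ is a noetherian scheme of finite Krull dimension, and $\Sm_S$ is the category of smooth $S$-schemes of finite type. The codimension of a point $y$ of a scheme $Y$ is $\codim y=\dim\mathcal{O}_{Y,y}$. On noetherian schemes it increases strictly under proper specialization. If $r\colon Y\to Y'$ is a morphism of noetherian schemes, then
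\begin{equation}\label{eq:dim}
\codim y\;\leq\;\codim r(y)+\dim\mathcal{O}_{r^{-1}(r(y)),\,y}
\end{equation}
by \cite[Tag 00OM]{Stacks}. A \emph{Nisnevich neighbourhood} of $y$ is an \'etale morphism $(V,v)\to(Y,y)$ of finite type with $k(v)=k(y)$.

\subsection*{Local spectra}
A \emph{spectrum over $S$} is a presheaf $E$ of $S^1$-spectra on $\Sm_S$. We write $\pi_jE(Y)$ for the $j$-th stable homotopy group of $E(Y)$. The Nisnevich sheafification of this presheaf is the $j$-th \emph{homotopy sheaf} of $E$. It vanishes if and only if, for all $y\in Y\in\Sm_S$, every class in $\pi_jE(Y)$ becomes zero on some Nisnevich neighbourhood of $y$. As in \cite{SS18}, the notation $E\in\SH^s_{S^1\geq i}(S)$ means that the homotopy sheaves vanish in degrees $j<i$, that is, $E$ is $(i-1)$-connected.

An open subscheme $W\subseteq Y$ and an \'etale morphism $e\colon V\to Y$ in $\Sm_S$ define a \emph{distinguished square} if $e$ is an isomorphism over $(Y\setminus W)_{\rm red}$. We call $E$ \emph{excisive} if $E(\emptyset)\simeq0$ and $E$ takes distinguished squares to homotopy pullback squares. In that case there is an exact Mayer--Vietoris sequence, natural in the square,
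\begin{equation}\label{eq:MV}
\pi_{j+1}E(e^{-1}W)\xrightarrow{\ \partial\ }\pi_jE(Y)\longrightarrow\pi_jE(W)\oplus\pi_jE(V)\longrightarrow\pi_jE(e^{-1}W).
\end{equation}
We call $E$ \emph{$\A^1$-invariant} if $E(Y)\to E(\A^1_Y)$ is a stable equivalence for all $Y$.

We use the standard description of the local objects (see \cite[\S3.1]{MV99} and \cite{Morel05}). The Nisnevich-local spectra are the excisive ones, and the Nisnevich localization $E\to L^sE$ induces isomorphisms on homotopy sheaves. The $\A^1$-Nisnevich-local spectra are those that are excisive and $\A^1$-invariant, and $\LA$ denotes the corresponding localization.

\subsection*{The singular construction}
Let $|M_\bullet|$ denote the realization, or homotopy colimit, of a simplicial spectrum $M_\bullet$. The $j$-th homotopy group of the $m$-th layer of its skeletal filtration is the normalized part of $\pi_{j-m}M_m$, a direct summand \cite[\S1.2.4]{HA}. Induction over the skeleta gives, for each $j$,
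\begin{equation}\label{eq:realization}
\pi_{j-m}M_m=0\ \text{ for all }m\geq0\quad\Longrightarrow\quad\pi_j|M_\bullet|=0.
\end{equation}

Let $\Delta^\bullet$ be the standard cosimplicial scheme, with $\Delta^m\cong\A^m$, and put $\Sing E(Y)=|E(Y\times\Delta^\bullet)|$. Then $\Sing E$ is $\A^1$-invariant, and $E\to\Sing E$ is an $\A^1$-equivalence (\cite[Cor.~2.3.5, Cor.~2.3.8]{MV99}, applied levelwise). The following consequence is well known.

\begin{lemma}\label{lem:sing}
If $E$ is excisive, then so is $\Sing E$. Hence $\Sing E$ is objectwise equivalent to $\LA E$.
\end{lemma}
\begin{proof}
The product of a distinguished square with $\Delta^m$ is distinguished, so each $E(-\times\Delta^m)$ is excisive. Homotopy pullback squares of spectra are the same as homotopy pushout squares, so they are preserved by realization. Thus $\Sing E$ is $\A^1$-Nisnevich-local, and it is $\A^1$-equivalent to $E$.
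\end{proof}

\subsection*{Henselian rings}
Let $R$ be a henselian local ring with residue field $\kappa$, and denote reduction to $\kappa$ by a bar. We need three textbook facts \cite[Tags 04GG, 04GH]{Stacks}.
\begin{enumerate}
\item[(H1)] If $P\in R[t]$, not necessarily monic, satisfies $\bar P=t^mu_0$ with $u_0(0)\neq0$, then $P=hu$ in $R[t]$ with $h$ monic, $\bar h=t^m$ and $\bar u=u_0$.
\item[(H2)] A finite $R$-algebra which is local is henselian.
\item[(H3)] A section of an \'etale $R$-scheme over $\Spec\kappa$ extends uniquely to a section over $\Spec R$.
\end{enumerate}

\section{Homotopies over henselian local rings}\label{sec:homotopy}

\noindent
In this section, $A$ is a noetherian ring and $q\colon X\to\A^n_A=\Spec A[y_1,\dots,y_n]$ is an \'etale morphism with $X$ affine. For $f\in A[y_1,\dots,y_n]$ we write $X_f=q^{-1}(D(f))$. The sections $t=0$ and $t=1$ of an affine line are denoted by $i_0$ and $i_1$.

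\begin{theorem}\label{thm:homotopy}
Let $x\in X$ be a point over $s\in\Spec A$, and let $f\in A[y_1,\dots,y_n]$ have non-zero image in $k(s)[y_1,\dots,y_n]$. Then there are a Nisnevich neighbourhood $\nu\colon U\to X$ of $x$, a closed subscheme $T\subseteq\A^1_U$ and a commutative diagram of $A$-schemes
\[
\xymatrix{
 & U\ar[dl]_-{i_0}\ar[d]^-{\sigma}\ar[dr]^-{\nu} & \\
\A^1_U & C\ar[l]^-{p}\ar[r]_-{\varphi} & X
}
\]
with the following properties:
\begin{enumerate}
\item\label{it:etale} $p$ is \'etale of finite type, and $p^{-1}(T)\to T$ is an isomorphism;
\item\label{it:sections} $i_0$ factors through $T$, and $i_1$ factors through $\A^1_U\setminus T$;
\item\label{it:support} $\varphi$ maps $C\setminus p^{-1}(T)$ into $X_f$.
\end{enumerate}
\end{theorem}

\begin{remark}
Passing to a relative curve with a section over a local scheme of $X$ goes back to Quillen's proof of the Gersten conjecture \cite[\S7, Thm.~5.11]{Quillen73}. The device is common in work on the Grothendieck--Serre conjecture; see \cite[Lem.~10.1]{Liu} for such a curve that is \'etale over the affine line. Over a field, Panin \cite{Panin17} contracts $U\to X/(X\setminus Z)$ by a naive $\A^1$-homotopy, even Zariski-locally, using his theory of nice triples; see \cite{Panin22} for mixed characteristic. That finiteness comes cheaply over a henselian base is the key observation of \cite[\S2]{Dru}. The removal of superfluous sheets in the proof below is standard, as in \cite[Lem.~3.6.1]{CTHK97}.
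\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
Let $R=\mathcal{O}^h_{X,x}$, with residue field $\kappa=k(x)$. Then $\Spec R$ is the cofiltered limit of the affine Nisnevich neighbourhoods of $x$. The data in the theorem are of finite presentation over $U$, if $\varphi$ is viewed as a $U$-morphism to $X\times_AU$. Such data, and the properties listed, descend from the limit to a finite stage \cite[8.8.2, 8.10.5, 17.7.8]{EGA4}. So it suffices to construct them for $U=\Spec R$ and the canonical morphism $\nu$. Write $q\circ\nu=(a_1,\dots,a_n)\in R^n$.

\smallskip
\emph{The path.} The image of $f$ is a non-zero polynomial over the domain $\kappa[t]$. Hence it does not vanish identically on the product of the infinite subsets $\bar a_l+t\kappa[t]$, where $1\leq l\leq n$. Lifting a point at which it is non-zero, we get polynomials $\gamma_l\in a_l+tR[t]$ such that
\[
g:=f(\gamma_1,\dots,\gamma_n)\in R[t]\quad\text{satisfies}\quad\bar g\neq0.
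\]
They define an $A$-morphism $\gamma\colon\A^1_U\to\A^n_A$ with $\gamma\circ i_0=q\circ\nu$.

\smallskip
\emph{The subscheme $T$.} By (H1) there is a factorization
\[
t\,g=h\,u\qquad\text{with $h$ monic,}\quad\bar h=t^m,\quad m\geq1,\quad u(0)\in R^\times.
\]
Put $T=\Spec R[t]/(h)$. Setting $t=0$ gives $h(0)=0$, and $h(1)$ is a unit because it reduces to $1$. This proves~\eqref{it:sections}. The scheme $T$ is finite over $R$, with closed fibre $\Spec\kappa[t]/(t^m)$. It is therefore local, and henselian by (H2). Its closed point is that of the section $i_0$, with residue field $\kappa$. Since $u$ is invertible at this point, $T$ is contained in the open subscheme $D(u)\subseteq\A^1_U$.

\smallskip
\emph{The curve.} Form the cartesian square
\[
\xymatrix{
C'\ar[r]^-{\varphi}\ar[d]_-{p} & X\ar[d]^-{q}\\
D(u)\ar[r]^-{\gamma} & \A^n_A .
}
\]
Then $p$ is \'etale, and $\sigma=(i_0,\nu)$ is a morphism $U\to C'$. By (H3) for $T$, the morphism $p^{-1}(T)\to T$ has a section $\tau$ that agrees with $\sigma$ at the closed point. By the uniqueness in (H3) for $R$, we have $\tau\circ i_0=\sigma$. A section of an \'etale morphism is an open immersion, so $p^{-1}(T)\setminus\tau(T)$ is closed in $C'$. Let $C\subseteq C'$ be its complement, and restrict $p$ and $\varphi$ to $C$. Then $\sigma$ factors through $C$, and \eqref{it:etale} holds.

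Finally, both $h$ and $u$ are invertible on $C\setminus p^{-1}(T)$. Hence so is the factor $g$ of $hu$. As $p^*g=\varphi^*q^*f$, this proves~\eqref{it:support}.
\end{proof}

\begin{remark}
The two obstacles met in \cite{SS18} are easy to locate in this proof. Zeros of $g$ that run off to infinity in the special fibre, as in \cite[Ex.~2.5]{SS18}, are zeros of $u$ and are simply removed. Over a finite residue field, $f$ may vanish on every rational line through a point, as $y_1y_2(y_1+y_2)$ does at the origin over $\mathbb{F}_2$. The path need not be a line, however, and $(t,t^2)$ works in this example.
\end{remark}

\section{Objectwise connectivity}\label{sec:objectwise}

\noindent
This section supplies the polynomial $f$ to which Theorem~\ref{thm:homotopy} will be applied. Fix an excisive spectrum $E\in\SH^s_{S^1\geq0}(S)$.

\begin{proposition}\label{prop:generic}
Let $\Spec A\subseteq S$ be open, let $q\colon X\to\A^n_A$ be \'etale with $X$ affine, and let $s\in\Spec A$ have codimension at most $d$. Let $\alpha\in\pi_j\Sing E(X)$ with $j<-d$. Then $\alpha|_{X_f}=0$ for some $f\in A[y_1,\dots,y_n]$ with non-zero image in $k(s)[y_1,\dots,y_n]$.
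\end{proposition}

\begin{remark}\label{rem:credit}
This is a variant of \cite[Lem.~4.3.1]{Morel05} and \cite[Prop.~3.1, Lem.~4.9]{SS18}. The dimension of $\Delta^m$ is balanced against the simplicial degree as in \cite[Cor.~2.6]{BKb}, where the estimate is attributed to Ayoub and, in the stable setting, to Bachmann, Elmanto and Morrow. Lemma~\ref{lem:BG} is a form of the usual bound on Nisnevich cohomological dimension. Its proof is the induction of Brown and Gersten \cite{BG73}, as adapted to the Nisnevich topology in \cite[\S3.1]{MV99} and \cite{Voe10}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Let $\xi\in\A^n_A$ be the generic point of the fibre over $s$. It has codimension at most $d$ by \eqref{eq:dim}, and the condition on $f$ says that $\xi\in D(f)$. Taking the filtered colimit over these neighbourhoods $D(f)$, put
\[
M_m=\hocolim_{D(f)\ni\xi}E(X_f\times\Delta^m),\qquad\text{so that}\qquad\pi_j|M_\bullet|=\colim_{D(f)\ni\xi}\pi_j\Sing E(X_f).
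\]
By \eqref{eq:realization}, it suffices to show that $\pi_{j-m}M_m=0$ for all $m\geq 0$.

Let $\beta\in\pi_{j-m}E(X_f\times\Delta^m)$. By Lemma~\ref{lem:BG} below, with $c=d+m+1$, the class $\beta$ vanishes outside a closed subset $Z$ whose points have codimension greater than $d+m$. The morphism $r\colon X_f\times\Delta^m\to\A^n_A$ has fibres of dimension at most $m$. By \eqref{eq:dim}, the images of the finitely many generic points of $Z$ have codimension greater than $d$, so none of them specializes to $\xi$. Hence some $D(f')\subseteq D(f)$ contains $\xi$ and misses $r(Z)$. Then $\beta$ vanishes on $X_{f'}\times\Delta^m$.
\end{proof}

\begin{lemma}\label{lem:BG}
Let $c\geq0$, $j\leq-c$ and $Y\in\Sm_S$. Every $\alpha\in\pi_jE(Y)$ vanishes on an open subscheme that contains all points of codimension less than $c$.
\end{lemma}
\begin{proof}
We use induction on $c$, for all $Y$ and $j$ simultaneously. For $c=0$, take the empty subscheme. Assume the claim for $c$, and let $j\leq-c-1$. Since $Y$ is noetherian, there is a maximal element $W$ among the open subschemes that contain all points of codimension less than $c$ and on which $\alpha$ vanishes. We show that $W$ also contains all points of codimension $c$.

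Suppose that $z\in Z=(Y\setminus W)_{\rm red}$ has codimension $c$ in $Y$. Then $z$ is a generic point of $Z$. Since $j<0$, there is a Nisnevich neighbourhood $e\colon(V,v)\to(Y,z)$ with $e^*\alpha=0$. The morphism $e^{-1}(Z)\to Z$ induces an isomorphism of local rings at $v$, both being the field $k(z)$. After shrinking $V$ around $v$, it is therefore an open immersion. Then $W$ and $V$ define a distinguished square over $W'=W\cup e(V)$, and this remains true if $V$ is shrunk further. By \eqref{eq:MV},
\[
\alpha|_{W'}=\partial\beta\qquad\text{for some }\beta\in\pi_{j+1}E(e^{-1}W).
\]
By induction, $\beta$ vanishes outside a closed subset $B\subseteq e^{-1}W$ whose points have codimension at least $c$. Let $\bar B$ be its closure in $V$. The points of $\bar B\setminus B$ are proper specializations of points of $B$, so they have codimension greater than $c$. Since $v$ has codimension $c$ and $v\notin B$, we get $v\notin\bar B$. Replace $V$ by $V\setminus\bar B$. Now $\beta=0$, so $\alpha$ vanishes on the new $W'$ by the naturality of $\partial$. But $W'$ contains $W$ and $z$, which contradicts the maximality of $W$.
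\end{proof}

\section{Stalkwise connectivity}\label{sec:stalkwise}

\noindent
It remains to combine the two preceding sections. This takes one application of the Mayer--Vietoris sequence.

\subsection*{The general bound}

\begin{theorem}\label{thm:main}
Let $S$ be a noetherian scheme of dimension at most $d$. If $E\in\SH^s_{S^1\geq i}(S)$, then $\LA E\in\SH^s_{S^1\geq i-d}(S)$.
\end{theorem}
\begin{proof}
Shifting $E$ and replacing it by $L^sE$, we may assume that $i=0$ and that $E$ is excisive. By Lemma~\ref{lem:sing}, the excisive and $\A^1$-invariant spectrum $F=\Sing E$ is a model for $\LA E$. Let $x\in X\in\Sm_S$, and let $\alpha\in\pi_jF(X)$ with $j<-d$. We have to find a Nisnevich neighbourhood of $x$ on which $\alpha$ vanishes.

Since $X$ is smooth, we may shrink it around $x$ so that it is affine and \'etale over $\A^n_A$ for some open $\Spec A\subseteq S$. Let $s\in\Spec A$ be the image of $x$. Proposition~\ref{prop:generic} gives a polynomial $f$, non-zero over $k(s)$, with $\alpha|_{X_f}=0$. Choose $\nu\colon U\to X$, $T$, $C$, $p$, $\varphi$ and $\sigma$ as in Theorem~\ref{thm:homotopy}.

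By property~\eqref{it:etale}, the open subscheme $\A^1_U\setminus T$ and the morphism $p$ define a distinguished square over $\A^1_U$. By property~\eqref{it:support}, the class $\varphi^*\alpha$ vanishes on $C\setminus p^{-1}(T)$. So \eqref{eq:MV} yields a class $\beta\in\pi_jF(\A^1_U)$ with
\[
p^*\beta=\varphi^*\alpha\qquad\text{and}\qquad\beta|_{\A^1_U\setminus T}=0.
\]
We have $i_1^*\beta=0$ by property~\eqref{it:sections}, and $i_0^*=i_1^*$ by $\A^1$-invariance. Therefore
\[
\nu^*\alpha=\sigma^*\varphi^*\alpha=\sigma^*p^*\beta=i_0^*\beta=i_1^*\beta=0.\qedhere
\]
\end{proof}

\subsection*{Dedekind schemes}
The case $d=1$ is the main theorem of Schmidt and Strunk, without their hypothesis on the residue fields.

\begin{corollary}\label{cor:dedekind}
Let $S$ be a Dedekind scheme. If $E\in\SH^s_{S^1\geq i}(S)$, then $\LA E\in\SH^s_{S^1\geq i-1}(S)$.\qed
\end{corollary}

\end{document}
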